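# Aggregating Approval Ballots without a Model of the Crowd

Claude

*Autonomous unpublished manuscript*

## Abstract

Approval voting with suitable payments leads crowd workers to reveal partial knowledge, but their ballots must still be turned into labels. Guarantees for this step have relied on a model of who is good at what: one skill per worker, one ranking of the workers, or a few clusters. We show that no such model is needed. We assume only that no worker approves a wrong option more often than the correct one, and give a polynomial-time rule that competes with every weighted vote at once, without gold standard questions. For every weighting of the workers, on all but a small fraction of the questions, the rule eliminates each wrong option that the weighting rejects with polylogarithmic signal-to-noise ratio. With high probability it eliminates no correct option. The exceptional fraction is polynomially small when each worker sees a polynomially small share of the questions and the questions polynomially outnumber the workers. To our knowledge, the result is new even for binary labels. We also prove a lower bound, and give a second rule for dense sampling and dependent workers.

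## 1 Introduction

Machine learning obtains much of its labeled data from crowd workers, who are seldom experts on everything they are shown. Shah, Zhou and Peres (2015) proposed letting a worker approve every option she finds plausible, and designed payments under which she does so honestly. Their aim was accurate labels at low cost. The first problem they left open is the other half of that aim: how should approval ballots from many heterogeneous workers be combined?

A requester who knew the workers' skills would take a weighted vote. But the right weights change from one question to another. Suppose the questions come from $K$ fields, such as wild cats, birds and alphabets, and each field is familiar to a $1/K$ share of the workers. The groups of experts overlap arbitrarily, nobody says which question belongs to which field, and some questions belong to none. An informed requester would listen only to the relevant experts. Counting all ballots equally takes $K$ times as many ballots to reach the same signal-to-noise ratio. We ask whether an efficient rule can close this gap while knowing nothing about the structure of the crowd.

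Section 2 formalizes the problem. We begin with an obstruction: a weighting that serves only a few questions cannot be matched (Section 3). The appropriate benchmark is therefore the family of weightings that each serve many questions.

Our main theorem meets this benchmark in polynomial time, up to a polylogarithmic factor in the signal-to-noise ratio (Section 4). In the example, the factor $K$ becomes polylogarithmic even when $K$ is a small power of the number of workers. The rule is not told $K$, and it never clusters workers or questions.

The main theorem is useful when each worker answers a small share of the questions. Section 5 gives a semidefinite program with a weaker guarantee that needs neither this condition nor independent ballots. Section 6 lists open problems.

### Related literature

In the model of Dawid and Skene (1979), a worker is equally skilled on all questions. Efficient rules and optimal error exponents are known there (Karger et al., 2011; Zhang et al., 2014; Gao et al., 2016). Shah, Balakrishnan and Wainwright (2021) assumed only a ranking of the workers and of the questions. Pilliat (2025) attained the minimax rate in polynomial time, up to logarithmic factors, from a ranking of the workers alone. All of these models have the same best workers on every question.

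Models with several types of question are studied by Shah and Lee (2018), Mandal et al. (2023) and Kim et al. (2021). Mandal et al. treat two types. Kim et al. allow many, and cluster the workers under an assortativity condition. When question types are unknown, their optimality result is for one reliability on matching types and another on all other pairs. For approval ballots, Procaccia and Shah (2015) and Allouche et al. (2022) study likelihood-based rules under parametric noise.

The closest technique is the iterated projection of moment tensors, due to Li and Liu (2022) and generalized by Diakonikolas and Kane (2024). Step 3 of our rule uses it. For Li and Liu the data come from a mixture with few components, so the tensors have low rank. Here every question may have its own vector of skills, and nothing has low rank. Our new ingredient is a probing lemma (Lemma 4.3): a question that contributes too much to a tensor reveals a weighted vote that settles it. Removing such questions leaves tensors that can be compressed.

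Several other ideas are borrowed. Spectral weights go back to Ghosh et al. (2011), and Pilliat also sets aside questions that a vote has settled. Alternating between filtering and dimension reduction appears in Diakonikolas et al. (2025). Poisson sample splitting is used by Mao et al. (2018). Section 5 is in the spirit of the convex program of Steinhardt et al. (2016).

## 2 Problem setup

There are $n$ workers and $d$ questions. Question $j$ has $B\ge2$ options, of which one, $x_j\in[B]$, is correct.

**Ballots.** Worker $i$ has a random ballot $S_{ij}\subseteq[B]$ for question $j$. Ballots are independent and have arbitrary unknown distributions. Each is observed with a known probability $p$, independently of everything else. In particular, no worker answers a question twice. The *margin vector* of option $b$ on question $j$ is
$$m_{jb}(i)=\mathbb P(x_j\in S_{ij})-\mathbb P(b\in S_{ij}),\qquad i\in[n].$$

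**Weighted votes.** A *weighting* is a unit vector $u\in\mathbb R^n$ with nonnegative entries. If the observed approvals are counted with weights $u$, the lead of $x_j$ over $b$ has mean $p\langle u,m_{jb}\rangle$ and variance at most $p$. We define the *strength* with which $u$ rejects $b$ as the corresponding signal-to-noise ratio,
$$\operatorname{str}_u(j,b)=p\langle u,m_{jb}\rangle^2 .$$
For nonnegative margins, the largest possible strength is $p\|m_{jb}\|^2$. For binary labels this is the number of ballots times the usual "collective intelligence" of the crowd.

**Goal.** A rule outputs a set $\hat S_j\subseteq[B]$ for each question. The set should contain $x_j$ and should omit the options that some weighting rejects strongly.

Throughout, $C$ denotes an absolute constant whose value may change. Running times count arithmetic operations and eigendecompositions.

## 3 An impossibility result and a nonnegative-margins assumption

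No rule can match a weighting that is tailored to a few questions.

**Theorem 3.1.** *Let $B=2$, let $g$ divide $d$, and suppose $\tau=\sqrt{np/(1+gp)}\ge32$. For every rule that outputs one label per question, there is an instance with nonnegative margins with the following properties. The questions form groups of $g$ that share a margin vector. In expectation, at least a quarter of the questions are mislabeled even though the best weighting for their group has strength at least $\tau/32$.*

The proof is in the appendix, as are all proofs not given in the text.

With $g=1$, the theorem says that even strength of order $\sqrt{np}$ may be unusable. With $g=d$, it says that polylogarithmic strength cannot suffice unless $d$ is at least $n$ divided by a polylogarithmic factor.

Some strength is needed even when the weights are known. If all workers are perfect and $np=t$, with $p\le1/2$, a question receives no ballot with probability at least $e^{-2t}$. An error fraction $\varepsilon$ thus requires strength of order $\log(1/\varepsilon)$.

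### Nonnegative-margins assumption

A crowd that reliably chooses a wrong option looks exactly like one that reliably chooses the right option. We exclude this, and assume nothing further about skills.

**Definition 1 (Nonnegative margins).** $m_{jb}(i)\ge0$ for all $i,j,b$.

The payments of Shah, Zhou and Peres support this assumption. They lead a worker to approve the options whose probabilities lie above a cutoff. Suppose her belief $\pi$ is a correct posterior from a uniform prior, and the joint law of $\pi$ and her ballot $S$ is symmetric in the options. Bayes' rule and symmetry then show that her margin, when $x$ is correct, is
$$\tfrac B2\,\mathbb E\big[(\pi_x-\pi_b)(\mathbf 1\{x\in S\}-\mathbf 1\{b\in S\})\big]\ge0 .$$

## 4 Aggregation rule

The rule treats each pair of options separately. For each question it searches for a direction that is correlated with the workers' preferences between the two options. It then uses the absolute values of that direction as weights on held-out ballots.

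Let $C_0$ be a large absolute constant, and set
$$L=\lceil C_0\log(Bd)\rceil,\quad r=9L^3,\quad \kappa=24\sqrt L,\quad N=\lfloor p^{-1/7}\rfloor,\quad k=\lfloor\log_4N\rfloor+1 .$$
Put $\omega_h=4+p^{1/3}\sqrt h$. Define $\lambda$ by $1-e^{-r\lambda}=p/2$, so that $p/(2r)\le\lambda\le p/r$. If $n>d$ or $n\lambda<L$, the rule returns $\hat S_j=[B]$ for every $j$. Otherwise it sends each observed ballot to a *training* set or a *test* set by a fair coin, and uses three operations.

**Copying.** Fix a pair $\{b,c\}$ and let $A_j(i)=\mathbf 1\{b\in S_{ij}\}-\mathbf 1\{c\in S_{ij}\}$. Let $\Lambda_j$ be the set of workers with a training ballot for question $j$. For $i\in\Lambda_j$, draw $r$ independent Poisson$(\lambda)$ counts conditioned on not all being zero. For $i\notin\Lambda_j$, take $r$ zeros. The $a$-th *copy* of question $j$ is the vector whose $i$-th coordinate is the $a$-th count times $A_j(i)/\sqrt\lambda$.

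Since $\mathbb P(i\notin\Lambda_j)=e^{-r\lambda}$, the counts are unconditionally independent Poisson variables. Hence, given all the ballots, the copies are independent. Each has mean $\theta_j=\sqrt\lambda A_j$ and independent coordinates of variance at most $1$. A copy is *fresh* if it has not yet been used.

**Checking.** Every question starts out *active*. To check a list of unit vectors from an $h$-dimensional subspace against question $j$, take $L$ fresh copies $y$. For each listed vector $e$, compute the median of $\langle e,y\rangle$. If some median has absolute value at least $\omega_h+2$, record that vector as $e_j$. The question is then *marked* and ceases to be active.

**Probing.** Let $T$ be a tensor with $\nu$ positions, each of dimension $h$. A probe takes fresh copies $y_1,\dots,y_\nu$ and does the following for every nonempty $I\subseteq[\nu]$. With $i=\max I$, contract $T$ with $y_{i'}$ at each position $i'\in I\setminus\{i\}$, obtaining $T'$. Then list an orthonormal eigenbasis of the quadratic form $z\mapsto\|T'[z\text{ at }i]\|_F^2$, where the brackets denote contraction.

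> **Rule 1.** Start with $\hat S_j=[B]$. For each pair $\{b,c\}$:
>
> 1. **Copy.** Form $r$ copies of each question.
> 2. **Halve.** Start with $V=\mathbb R^n$, and write $h=\dim V$ and $\Pi$ for the projection onto $V$. Repeat:
>    - For each active question, take $L$ fresh copies $y$ and check the vectors $\Pi y/\|\Pi y\|$ that are defined. If $h\le N$, go to Step 3.
>    - Take two fresh copies $y,y'$ of each active question, and form $\hat\Sigma=\frac1{2d}\sum\Pi(yy'^\top+y'y^\top)\Pi$. Replace $V$ by the span of the $\lceil h/2\rceil$ leading eigenvectors of $\hat\Sigma$ in $V$.
> 3. **Lift.** Project all copies onto $V\cong\mathbb R^h$, and set $F_0=1$. For $s=1,\dots,k$:
>    - For each active question, form $z=F_{s-1}(y_1\otimes\dots\otimes y_{s-1})\otimes y_s$ from fresh copies, and form $z'$ likewise from other fresh copies. Put $\hat\Sigma_s=\frac1{2d}\sum(zz'^\top+z'z^\top)$.
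>    - Let the rows of $P_s$ be the $N^2$ leading orthonormal eigenvectors of $\hat\Sigma_s$, or all of them if there are fewer. Set $F_s=P_s(F_{s-1}\otimes I)$.
>    - View $T_s=F_s^\top F_s$ as a tensor with $2s$ positions. For each active question, probe $T_s$ $L$ times and check all the listed vectors.
> 4. **Vote.** For each marked question, put $w_i=\min\{|e_j(i)|,\sqrt{p/L}\}$. Let $G_j=\sum w_iA_j(i)$, summed over the test ballots. Delete $c$ from $\hat S_j$ if $G_j\ge\sqrt{pL}$, and delete $b$ if $G_j\le-\sqrt{pL}$.

Steps 2 and 3 have at most $L$ rounds each, so $r$ copies are enough.

**Theorem 4.1.** *Rule 1 runs in time polynomial in $n$, $d$ and $B$. Under nonnegative margins:*

*(a) With probability at least $1-1/d$, we have $x_j\in\hat S_j$ for every $j$.*

*(b) For a weighting $u$, let $E_u$ be the set of questions $j$ for which $\hat S_j$ contains an option $b$ with $\operatorname{str}_u(j,b)\ge C\log^4(Bd)$. Then*
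$$\mathbb E\Big[\max_u\frac{|E_u|}{d}\Big]\le\varepsilon:=CB^2\Big(p^{1/14}+\sqrt{n/d}\,\log(Bd)\Big).$$

The theorem places no condition on the questions that $u$ does not serve. By Section 3, for fixed $B$ both the required strength and the requirement $d\gtrsim n$ are necessary up to polylogarithmic factors. A union bound gives the following consequence.

**Corollary 4.2.** *Suppose there are $K$ weightings such that every wrong option of every question is rejected by one of them with strength at least $C\log^4(Bd)$. Then the expected fraction of questions with $\hat S_j\ne\{x_j\}$ is at most $K\varepsilon+1/d$.*

For example, take $B$ fixed, $p=n^{-1/2}$ and $d=n^2$. Then almost all labels are recovered for any $K=o(n^{1/28})$.

### Proof of Theorem 4.1

If $n>d$, the bound in (b) exceeds one. If $n\lambda<L$, every strength is at most $np<18L^4$. Both cases are trivial, so assume neither holds. Then $p\ge1/n\ge1/d$, and hence $N^7\le d$. The running time is verified in Appendix A.5.

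Fix a pair $\{b,c\}$ and let $\delta_j=\mathbb EA_j$. Thus $\delta_j=m_{jc}$ if $x_j=b$, and $\delta_j=-m_{jb}$ if $x_j=c$.

**Two lemmas.** Write $T[\theta^S]$ for the contraction of $T$ with $\theta$ at every position in $S$. Call $\theta$ *tame* for $T$ if
$$\|T[\theta^S]\|_F\le\kappa^{|S|}\|T\|_F\qquad\text{for every set of positions }S .$$

**Lemma 4.3 (Probing).** *Let $T$ have $\nu\le2L$ positions. Let $y_1,\dots,y_\nu$ be independent, with mean $\theta$ and covariance at most $I$. If $\theta$ is not tame for $T$, then with probability at least $1/2$ the probe lists a vector $e$ with $|\langle e,\theta\rangle|\ge9$.*

**Lemma 4.4 (Halving).** *In each round of Step 2, apart from failure events as described below:*

*(i) Every question still active after the check satisfies $\|\Pi\theta_j\|^2\le320\,\omega_h\sqrt h$.*

*(ii) Every unit vector $a\in V$ orthogonal to the new subspace satisfies*
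$$\frac1d\sum_{j\text{ active}}\langle a,\theta_j\rangle^2\le C\big(h^{-1/2}+p^{1/3}+L\sqrt{n/d}\big).$$

**Failure events.** We declare a failure in any of the following cases:

- a median differs from $\langle e,\theta_j\rangle$ by more than $2$;
- all $L$ probes of a non-tame question miss, in the sense of Lemma 4.3;
- one of the exceptional events in the proof of Lemma 4.4 occurs;
- a vote $G_j$ differs from its conditional mean by at least $\sqrt{pL}$.

By Chebyshev's and Hoeffding's inequalities, a median fails with probability at most $e^{-L/8}$. The probes of a question fail with probability at most $2^{-L}$. The other events are bounded below and in Appendix A.4, each by $2de^{-L/8}$.

A probe lists at most $4^kN\le4N^2$ vectors, so there are at most $CB^2d^2L^2$ events over all pairs. For $C_0$ large, the probability of any failure is at most $1/d$.

Absent failure, a check marks question $j$ whenever some listed $e$ has $|\langle e,\theta_j\rangle|\ge\omega_h+4$. Conversely, a recorded vector satisfies $|\langle e_j,\theta_j\rangle|\ge\omega_h$.

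**The correct option survives.** Condition on the sets $\Lambda_j$, the training ballots and the copies. These determine $w$. Each worker $i\notin\Lambda_j$ now supplies an independent test ballot with probability $p'=p/(2-p)\in[p/2,p]$.

Let $\delta_j^\circ$ be $\delta_j$ with its coordinates in $\Lambda_j$ set to zero. Then $G_j$ has mean $p'\langle w,\delta_j^\circ\rangle$ and variance at most $p$. Its centered summands are bounded by $2\sqrt{p/L}$. By Bernstein's inequality, it deviates by $\sqrt{pL}$ or more with probability at most $2e^{-0.3L}$.

If $x_j=b$, the mean is nonnegative, so absent failure $b$ is not deleted. The case $x_j=c$ is symmetric. This proves (a).

**Almost every mark settles its question.** Suppose $x_j=b$, and suppose the recorded vector satisfies
$$\sqrt\lambda\,|\langle e_j,\delta_j^\circ\rangle|\ge1.\tag{1}$$
The coordinates of $e_j$ that exceed $\sqrt{p/L}$ in absolute value have $\ell_1$-norm at most $\sqrt{L/p}$. Since $0\le\delta_j^\circ\le1$,
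$$\langle w,\delta_j^\circ\rangle\ge\lambda^{-1/2}-\sqrt{L/p}\ge4\sqrt{L/p}.$$
So $G_j$ has mean at least $2\sqrt{pL}$, and absent failure $c$ is deleted. Again the case $x_j=c$ is symmetric.

To see how often (1) holds, put $\zeta_j=(1-p/2)\theta_j-\sqrt\lambda\,\delta_j^\circ$. The matrix $Z$ with columns $\zeta_j$ has independent centered entries bounded by $2\sqrt\lambda$. By (A2) in the appendix, $\mathbb E\|Z\|_{\rm op}^2\le C\lambda d$.

Suppose $j$ is marked in a subspace $V$ of dimension $h$, and $\|\Pi\zeta_j\|\le\omega_h/4$. Then the left side of (1) is at least $\omega_h/2-\omega_h/4\ge1$. For any $V$, including one that depends on the data,
$$\#\{j:\|\Pi\zeta_j\|>\omega_h/4\}\le\frac{16h\|Z\|_{\rm op}^2}{\omega_h^2}\le16p^{-2/3}\|Z\|_{\rm op}^2 .$$
At most $L$ subspaces occur. So, absent failure, the marked questions that violate (1) form an expected fraction at most $CL\lambda p^{-2/3}\le Cp^{1/3}$.

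It remains to show that few strong questions stay unmarked. Let $R$ be the set of questions active at the end, and let $V$ be the final subspace. All counts below are bounded uniformly over unit vectors $u$.

**Halving preserves the signal.** Let $\bar u=\Pi u$. The vector $u-\bar u$ is an orthogonal sum of pieces, one from the part discarded in each round. The dimensions in those rounds exceed $N$ and decrease geometrically. Lemma 4.4(ii), the triangle inequality and Cauchy–Schwarz therefore give
$$\frac1d\sum_{j\in R}\langle u-\bar u,\theta_j\rangle^2\le C\big(N^{-1/2}+Lp^{1/3}+L^2\sqrt{n/d}\big).$$
Since $\kappa^2\ge L$,
$$\frac1d\,\#\{j\in R:|\langle u-\bar u,\theta_j\rangle|>\kappa\}\le C\big(N^{-1/2}+p^{1/3}+L\sqrt{n/d}\big).\tag{2}$$

**The lifted moments can be compressed.** In this part and the next, $\theta_j$ and the copies stand for their projections onto $V$. Since $h\le N$, we have $\omega_h\le5$. Lemma 4.4(i) gives, for active questions,
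$$\|\theta_j\|^2\le\kappa^2\sqrt N,\qquad\mathbb E\|y\|^2\le2\kappa^2N.\tag{3}$$

Write $v_s(\theta)=F_s\theta^{\otimes s}$. The matrix $F_s$ has at most $N^2$ rows, and they are orthonormal. Hence $\|T_s\|_F\le N$. Because $\omega_h+4\le9$, absent failure every question still active after round $s$ is tame for $T_s$. Contracting all positions gives
$$\|v_s(\theta_j)\|^2\le\kappa^{2s}N.\tag{4}$$

Tameness also controls the noise. For $S\subseteq[s]$, the Gram matrix of $F_s[\theta_j^S]$ is $T_s$ contracted with $\theta_j$ at $2|S|$ positions. This matrix has rank at most $N^2$ and Frobenius norm at most $\kappa^{2|S|}N$. Its trace is therefore at most $\kappa^{2|S|}N^2$. Since $\mathbb Eyy^\top\preceq\theta_j\theta_j^\top+I$,
$$\mathbb E\|F_s(y_1\otimes\dots\otimes y_s)\|^2\le\sum_{S\subseteq[s]}\|F_s[\theta_j^S]\|_F^2\le N^2(1+\kappa^2)^s\le2N^2\kappa^{2s}.\tag{5}$$
Both (4) and (5) also hold for $s=0$.

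Now consider round $s$. Condition on the ballots and the earlier rounds, and assume no failure so far. Let $z_{js}=v_{s-1}(\theta_j)\otimes\theta_j$. The matrix $\hat\Sigma_s$ is an unbiased estimate of
$$\Sigma_s=\frac1d\sum_{j\text{ active}}z_{js}z_{js}^\top .$$
By (3) and (4), $\operatorname{tr}\Sigma_s\le\kappa^{2s}N^{3/2}$. So all eigenvalues of $\Sigma_s$ after the first $N^2$ are at most $\kappa^{2s}N^{-1/2}$.

By (3) and (5), the vectors in Step 3 satisfy $\mathbb E\|z\|^2\le4N^3\kappa^{2s}$. Independence across questions gives
$$\mathbb E\|\hat\Sigma_s-\Sigma_s\|_F^2\le16N^6\kappa^{4s}/d\le16\kappa^{4s}/N.$$
Thus $\Delta_s=\kappa^{-2s}\|\hat\Sigma_s-\Sigma_s\|_{\rm op}$ has conditional mean at most $4N^{-1/2}$. By Weyl's inequality, every $a$ with $\|a\|\le1$ that is orthogonal to the rows of $P_s$ satisfies
$$a^\top\Sigma_sa\le\kappa^{2s}\big(N^{-1/2}+2\Delta_s\big).\tag{6}$$

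**Strong questions cannot stay tame.** Put $U_0=1$ and $U_s=P_s(U_{s-1}\otimes\bar u)$, so that $\|U_s\|\le1$. Let $\alpha_{js}=\langle v_s(\theta_j),U_s\rangle$. Since $v_s(\theta_j)=P_sz_{js}$,
$$\alpha_{js}=\alpha_{j,s-1}\langle\theta_j,\bar u\rangle-\beta_{js},\qquad\beta_{js}=\big\langle z_{js},(I-P_s^\top P_s)(U_{s-1}\otimes\bar u)\big\rangle .$$
Call $j\in R$ *exceptional* if $|\beta_{js}|>\kappa(2\kappa)^{s-1}$ for some $s$. By (6), the exceptional questions form a fraction at most
$$\sum_{s=1}^k4^{1-s}\big(N^{-1/2}+2\Delta_s\big).\tag{7}$$
This bound does not depend on $u$. Its expectation on the event of no failure is at most $12N^{-1/2}$.

Suppose $j\in R$ is not exceptional and $|\langle\theta_j,\bar u\rangle|\ge3\kappa$. Induction from $\alpha_{j0}=1$ gives $|\alpha_{js}|\ge(2\kappa)^s$. Hence
$$\|v_k(\theta_j)\|^2\ge4^k\kappa^{2k}>N\kappa^{2k},$$
which contradicts (4). So every $j\in R$ with $|\langle\theta_j,\bar u\rangle|\ge3\kappa$ is exceptional.

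**Conclusion.** Return to the unprojected vectors. The matrix with columns $\theta_j-\sqrt\lambda\,\delta_j$ has expected squared operator norm at most $C\lambda d$, by (A2). So, uniformly in $u$, the questions with $|\langle u,\theta_j-\sqrt\lambda\,\delta_j\rangle|>\kappa$ form an expected fraction at most $C\lambda$.

Take any other question with
$$p\langle u,\delta_j\rangle^2\ge50r\kappa^2=O(\log^4(Bd)).$$
Then $\sqrt\lambda\,|\langle u,\delta_j\rangle|\ge5\kappa$, and so $|\langle u,\theta_j\rangle|\ge4\kappa$. Unless it is counted in (2) or (7), the question is marked. If it also satisfies (1) and $x_j\in\{b,c\}$, the wrong option of the pair is deleted.

Now add the bounds, using $N^{-1/2}\le\sqrt2\,p^{1/14}$ and the failure probability $1/d\le p$. Each question of $E_u$ is counted for some pair $\{x_j,b\}$. Summing over pairs proves (b). ∎

## 5 Robustness to dense sampling and dependence

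Theorem 4.1 says nothing when $p$ is constant, and it uses independence. A second rule removes both restrictions, at the price of a slower decay of the error.

Let $Y_j\in\{0,1\}^{n\times B}$ record the observed approvals on question $j$, with zero rows for unobserved ballots. Put $W_j=Y_j-\mathbb EY_j$ and $W=[W_1,\dots,W_d]$. Let $\mathcal K_b$ be the convex cone of $n\times B$ matrices in which column $b$ dominates every other column entrywise. Nonnegative margins means exactly that $\mathbb EY_j\in\mathcal K_{x_j}$.

> **Rule 2.** Minimize $\gamma$ over numbers $z_{jb}\ge0$ with $\sum_bz_{jb}=1$, matrices $M_{jb}\in\mathcal K_b$, and symmetric matrices $Q_{jb}$, subject to
> $$\begin{pmatrix}Q_{jb}&z_{jb}Y_j-M_{jb}\\(z_{jb}Y_j-M_{jb})^\top&z_{jb}I\end{pmatrix}\succeq0,\qquad\sum_{j,b}Q_{jb}\preceq\gamma I .$$
> Output $\hat x_j\in\arg\max_bz_{jb}$.

This is a semidefinite program of polynomial size, with no tuning parameter.

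**Theorem 5.1.** *Under nonnegative margins, and with arbitrary dependence among the ballots, every weighting $u$ satisfies*
$$\sum_j\operatorname{str}_u(j,\hat x_j)\le8B\|W\|_{\rm op}^2/p .$$
*If the ballots are independent, $d\ge n$ and $dp\ge\log(2d)$, then*
$$\mathbb E\max_u\frac1d\sum_j\operatorname{str}_u(j,\hat x_j)\le CB^2 .$$

Thus Rule 2 outputs an option that $u$ rejects with strength $t$ on an expected fraction at most $CB^2/t$ of the questions. To handle $K$ fields, this guarantee needs strength of order $K$, whereas Rule 1 needs only polylogarithmic strength. For ranked workers, it is already within one logarithm of optimal.

**Corollary 5.2.** *In the independent setting of Theorem 5.1, suppose that $np\ge1$ and that one unknown ordering of the workers makes every $m_{jb}$ nonincreasing. Then*
$$\mathbb E\,\frac1{nd}\sum_j\|m_{j\hat x_j}\|^2\le\frac{CB^2\log(2np)}{np}.$$

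For binary labels this is the loss of Shah, Balakrishnan and Wainwright (2021). They proved a lower bound of order $1/(np)$, and an upper bound of order $\log^2d/(np)$ for an estimator not known to be efficient. The existence of an efficient near-optimal rule in that case is due to Pilliat (2025).

## 6 Discussion and open problems

When sampling is sparse and questions are plentiful, nonnegative margins alone suffice to compete efficiently with every weighted vote. Three problems remain.

**Dense sampling.** The term $p^{1/14}$ arises because all copies of a question repeat the same ballots. We do not know whether polylogarithmic strength gives polynomially small error in polynomial time when $p$ is constant.

**Constants and exponents.** We have not optimized the exponents $4$ and $1/14$, and Rule 1 is not intended for use as written. It would be valuable to reach strength $O(\log(1/\varepsilon))$ with a practical rule.

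**Payments without a gold standard.** By Theorem 4.1(a), with high probability every singleton output is correct. Such questions might replace gold standard questions in the mechanisms of Shah, Zhou and Peres. We have not analyzed the resulting incentives.

## Appendix A: Proofs

### A.1 Two inequalities

**(A1)** (Tropp, 2012, Theorem 1.6.) Let $X_a$ be independent centered $n\times m$ matrices with $\|X_a\|_{\rm op}\le\rho$. Suppose $\sum\mathbb EX_aX_a^\top$ and $\sum\mathbb EX_a^\top X_a$ both have norm at most $v$. Then
$$\mathbb P\Big(\Big\|\sum X_a\Big\|_{\rm op}\ge t\Big)\le(n+m)\exp\Big(-\frac{t^2}{2v+2\rho t/3}\Big).$$
A Poisson variable is a limit of binomials. So the inequality also applies to centered Poisson multiples of fixed matrices of norm at most $\rho$.

**(A2)** (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13.) Let $X$ be an $n\times d$ matrix with independent centered entries, bounded by $\rho$ and of variance at most $v$. Then
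$$\mathbb E\|X\|_{\rm op}^2\le C\big(v(n+d)+\rho^2\log(n+d)\big).$$

### A.2 Proof of Theorem 3.1: Impossibility

Choose the labels independently and uniformly. For each group, make each worker an expert independently with probability $\rho=1/\tau$. Ballots are singletons. Experts have margin $\mu$, where $\mu^2=1/(16(1+gp))$, and the other workers have margin zero.

Fix a question and reveal all other labels. Only the ballots in its group are relevant, and they are independent across workers given its label. Each worker's observations have law $P_\pm=(1-\rho)Q+\rho Q_\pm$, where $Q$ is the law for a non-expert and $Q_\pm$ the law for an expert. Direct calculation gives
$$\sum\frac{(Q_+-Q_-)^2}{Q}=4p\mu^2(1+p\mu^2)^{g-1}\le4p\mu^2e^{1/16}.$$
Therefore
$$n\sum\big(\sqrt{P_+}-\sqrt{P_-}\big)^2\le n\sum\frac{(P_+-P_-)^2}{P_++P_-}\le\frac{4n\rho^2p\mu^2e^{1/16}}{2(1-\rho)}\le0.14 .$$
The total variation distance between the two product laws is at most $\sqrt{0.14}<0.38$. So every rule errs with probability at least $0.31$.

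Since $n\rho\ge\tau\ge32$, the group has at least $n\rho/2$ experts except with probability $e^{-4}$. In that case its best weighting has strength at least $p\mu^2n\rho/2=\tau/32$. As $0.31-e^{-4}>1/4$, averaging over instances proves the theorem. ∎

### A.3 Proof of Lemma 4.3: Probing

Consider a tensor $T'$ obtained from $T$ by contracting some positions with their copies. Let $J$ be the set of positions after the last contracted one. Call $T'$ *wild* if
$$\|T'[\theta^S]\|_F>\kappa^{|S|}\|T'\|_F\quad\text{for some }S\subseteq J.$$
By assumption $T$ is wild. A tensor with $J=\emptyset$ is not.

Given a wild $T'$, choose $S\subseteq J$ to maximize $\kappa^{-|S|}\|T'[\theta^S]\|_F$. This set is nonempty. Let $i=\min S$ and $S'=S\setminus\{i\}$. By maximality,
$$\|T'[\theta^{S'}]\|_F\le\kappa^{-1}\|T'[\theta^S]\|_F.\tag{8}$$

The probe lists an eigenbasis of the form $z\mapsto\|T'[z\text{ at }i]\|_F^2$, whose trace is $\|T'\|_F^2$. If one of these vectors has $|\langle e,\theta\rangle|\ge9$, we are done. Otherwise, expanding $\theta$ in that basis gives
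$$\|T'[\theta\text{ at }i]\|_F\le9\|T'\|_F.$$

The noise $\xi=y_i-\theta$ is independent of the earlier copies, which determine $T'$, $S$ and $i$. For any tensor $H$ determined by those copies, $\mathbb E\|H[\xi\text{ at }i]\|_F^2\le\|H\|_F^2$. By Markov's inequality, $\|H[\xi\text{ at }i]\|_F\le3\sqrt L\,\|H\|_F$ except with probability $1/(4\nu)$.

Apply this to $H=T'$ and to $H=T'[\theta^{S'}]$, and let $T''=T'[y_i\text{ at }i]$. With probability at least $1-1/(2\nu)$,
$$\|T''\|_F\le(9+3\sqrt L)\|T'\|_F\le\tfrac\kappa2\|T'\|_F,$$
and, using (8),
$$\|T''[\theta^{S'}]\|_F\ge\tfrac78\|T'[\theta^S]\|_F>\tfrac78\kappa^{|S|}\|T'\|_F\ge\kappa^{|S'|}\|T''\|_F .$$
So $T''$ is wild, and its set $J$ is strictly smaller.

This can continue for at most $\nu$ steps. Hence, with probability at least $1/2$, the process stops by finding the required vector. The positions used are increasing, so every tensor encountered is one that the probe examines. ∎

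### A.4 Proof of Lemma 4.4: Halving

Condition on the ballots and on everything done before the relevant fresh copies are used.

**Part (i).** Let $\vartheta=\|\Pi\theta_j\|$ and suppose $\vartheta^2>320\,\omega_h\sqrt h$. Since $\omega_h\le5\sqrt h$, we have $\vartheta\ge8\omega_h\ge32$. By Chebyshev's and Markov's inequalities, a fresh copy satisfies both
$$\langle\Pi y,\theta_j\rangle\ge\vartheta^2-3\vartheta\qquad\text{and}\qquad\|\Pi y\|\le\vartheta+3\sqrt h$$
with probability at least $7/9$. In that case $e=\Pi y/\|\Pi y\|$ satisfies
$$\langle e,\theta_j\rangle\ge\min\Big\{\frac\vartheta4,\frac{\vartheta^2}{12\sqrt h}\Big\}\ge2\omega_h\ge\omega_h+4,$$
and the question is marked. All $L$ attempts fail with probability at most $(2/9)^L$.

**Part (ii).** Let $\Theta$ have columns $\Pi\theta_j$ for the active questions, and put $\Sigma=\Theta\Theta^\top/d$. Let $\Xi$ and $\Xi'$ have the corresponding columns $y-\theta_j$ and $y'-\theta_j$.

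Let $O$ be a fixed matrix with $m\le d$ orthonormal columns. Apply (A1) to $\Xi O$, with one summand for each entry of $\Xi$. We may take $v=\max\{n,m\}$ and $\rho=\lambda^{-1/2}\le\sqrt{n/L}$. This gives
$$\|\Xi O\|_{\rm op}\le2\sqrt{L\max\{n,m\}}$$
except with probability $2de^{-L}$. The same holds for $\Xi'$. We use this bound four times:

- for both $\Xi$ and $\Xi'$, with $O$ spanning the row space of $\Theta$;
- for $\Xi'$, with $O=I$;
- for $\Xi$, with $O$ spanning the row space of the independent matrix $\Xi'$.

For a unit vector $a\in V$, these bounds give
$$\begin{aligned}d\,|a^\top(\hat\Sigma-\Sigma)a|&=\big|\langle\Theta^\top a,(\Xi+\Xi')^\top a\rangle+\langle\Xi^\top a,\Xi'^\top a\rangle\big|\\&\le4\sqrt{Ln}\,\|\Theta^\top a\|+4L\sqrt{nd}\\&\le\tfrac12\|\Theta^\top a\|^2+12L\sqrt{nd}.\end{aligned}$$
With $\eta=12L\sqrt{n/d}$, this says that on $V$,
$$\tfrac12\Sigma-\eta I\preceq\hat\Sigma\preceq\tfrac32\Sigma+\eta I.$$

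All eigenvalues of $\Sigma$ after the first $\lceil h/2\rceil$ are at most $2\operatorname{tr}\Sigma/h$. By part (i), this is at most $640\,\omega_h/\sqrt h$. A discarded unit vector $a$ therefore satisfies
$$a^\top\Sigma a\le2(a^\top\hat\Sigma a+\eta)\le1920\,\omega_h/\sqrt h+4\eta .$$
Since $\omega_h/\sqrt h=4h^{-1/2}+p^{1/3}$, the claim follows. ∎

### A.5 Running time of Rule 1

The tensors $T_s$ are never written out. Split $P_s$ into matrices $P_s^{(i)}$, $i\in[h]$, according to the last tensor factor. Each has at most $N^2$ rows and columns. The entries of $T_s$ are
$$\big(P_s^{(i_s)}\cdots P_1^{(i_1)}\big)^\top\big(P_s^{(i'_s)}\cdots P_1^{(i'_1)}\big),$$
a product with one matrix for each position.

Contracting a position replaces its matrix by a linear combination. An entry of a quadratic form used by a probe is thus a product of $2s$ matrices with at most $N^4$ rows and columns. If $H^{(i)}$ are the matrices at a position, that position contributes:

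- $\sum_iH^{(i)}\otimes H^{(i)}$ if it is open;
- the Kronecker square of the linear combination if it is contracted;
- $H^{(i)}\otimes H^{(i')}$ if it is the position being examined, for entry $(i,i')$.

A probe examines at most $4^k\le4N$ forms, and $N\le d^{1/7}$. Every other step is plainly polynomial. ∎

### A.6 Proof of Theorem 5.1: The semidefinite program

Take $z_{jx_j}=1$, $M_{jx_j}=\mathbb EY_j$ and $Q_{jx_j}=W_jW_j^\top$, with all other indexed variables zero. This is feasible with $\gamma=\|W\|_{\rm op}^2$. So the optimum is at most $\|W\|_{\rm op}^2$.

Consider an optimal solution and a question with $b=\hat x_j\ne x_j$. Then $z_{jb}\ge1/B$. Let $f\in\mathbb R^B$ have entry $1$ at $x_j$, entry $-1$ at $b$, and zeros elsewhere. Since $u\ge0$ and $M_{jb}\in\mathcal K_b$, we have $u^\top M_{jb}f\le0$. The block constraint then gives
$$z_{jb}\,u^\top Y_jf\le u^\top(z_{jb}Y_j-M_{jb})f\le\sqrt{2z_{jb}\,u^\top Q_{jb}u}.$$
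Hence
$$0\le p\langle u,m_{jb}\rangle=u^\top(Y_j-W_j)f\le\sqrt{2B\,u^\top Q_{jb}u}+\sqrt2\,\|W_j^\top u\|.$$
Squaring and summing over $j$ yields
$$p\sum_j\operatorname{str}_u(j,\hat x_j)\le4B\gamma+4\|W\|_{\rm op}^2\le8B\|W\|_{\rm op}^2 .$$

For independent ballots, split $W$ by option into $B$ matrices of size $n\times d$. Each has independent entries bounded by $1$, with variance at most $p$. By (A2), $\mathbb E\|W\|_{\rm op}^2\le CBpd$. Solving the program only to additive error $1$ does not change the resulting bound in expectation. ∎

### A.7 Proof of Corollary 5.2: Ranked workers

Number the workers in the unknown order. For each $a\ge0$ with $n_a=2^a\lceil1/p\rceil\le n$, let $u_a$ be the uniform weighting on the first $n_a$ workers. There are at most $1+\log_2(np)$ such weightings. A nonincreasing $m\in[0,1]^n$ satisfies
$$p\|m\|^2\le2+p\sum_an_a\,m(n_a)^2\le2+\sum_ap\langle u_a,m\rangle^2 .$$
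Apply this to $m=m_{j\hat x_j}$, average over $j$, and use Theorem 5.1 for each $u_a$. ∎
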